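\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{The minimum number of disjoint pairs when $n$ is linear in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{QUE}[THM]{Question}
\newtheorem{CLAIM}{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oY}{\overline{\mathcal{Y}}}
\newcommand{\disj}{\mathrm{dp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
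\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\maketitle

\begin{abstract}
In 1980 Ahlswede asked which systems of $s$ sets in $\binom{[n]}{k}$ have the fewest disjoint pairs. Das, Gan and Sudakov proved that the initial segment of the lexicographic order is optimal if $s$ is at most the size of a union of $\ell$ stars and $n>108k^2\ell(k+\ell)$. Balogh, Das, Liu, Sharifzadeh and Tran later obtained the same conclusion for $n\ge Ck^2\ell^3$.

We determine the minimum for every $s$ whenever $n\ge Ck$, where $C$ is an absolute constant: it is attained by an initial segment of the lexicographic or the colexicographic order. This extends a theorem of Ahlswede and Katona from graphs to all uniformities, and proves the Bollob\'as--Leader conjecture for $n\ge Ck$. In particular, the hypothesis of Das, Gan and Sudakov can be weakened to $n\ge k(2\ell+C)$.
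\end{abstract}

\section{Introduction}\label{sec:intro}

A set system is \emph{intersecting} if it has no two disjoint members. For $n\ge 2k$, Erd\H{o}s, Ko and Rado \cite{ekr} proved that an intersecting system in $\binom{[n]}{k}$ is no larger than a \emph{star}, the system of all $\binom{n-1}{k-1}$ sets containing a given element. Larger systems therefore contain disjoint pairs, and this paper is about how few they can contain.

For $k\ge3$, the exact answer has been known only for systems that are very sparse or very dense and, apart from special sizes, only when $n$ is at least quadratic in $k$. We remove the restriction on the size, and need $n$ only to be linear in $k$. We first review the earlier work and then state our results.

\subsection{Beyond the Erd\H{o}s--Ko--Rado threshold}

When sets of all sizes are allowed, Frankl \cite{frankl} and Ahlswede \cite{ahlswede} showed that one minimizes the number of disjoint pairs by using the largest sets available. This leaves open how to choose the sets in the last, incomplete layer.

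\begin{QUE}[Ahlswede \cite{ahlswede}, 1980]\label{que:ahl}
Among all systems of $s$ sets in $\binom{[n]}{k}$, which have the fewest disjoint pairs?
\end{QUE}

Equivalently, one seeks the sparsest induced subgraph on $s$ vertices of the Kneser graph $K(n,k)$, whose edges are the disjoint pairs in $\binom{[n]}{k}$. There are two natural candidates. The system $\cL_{n,k}(s)$ consists of the first $s$ sets in the lexicographic order, where $A<B$ if $\min(A\triangle B)\in A$. The system $\cC_{n,k}(s)$ consists of the first $s$ sets in the colexicographic order, where $A<B$ if $\max(A\triangle B)\in B$. For graphs nothing else is needed.

\begin{THM}[Ahlswede--Katona \cite{ak}, 1978]\label{thm:ak}
For all $n$ and $s$, one of $\cL_{n,2}(s)$ and $\cC_{n,2}(s)$ minimizes the number of disjoint pairs. The former does so if $s<\frac12\binom n2-\frac n2$.
\end{THM}

For general $k$, Bollob\'as and Leader \cite{bl} conjectured that the minimum is attained by a \emph{$j$-ball} for some $1\le j\le k$. These systems interpolate between the systems $\{A:|A\cap[r]|\ge j\}$, and the cases $j=1$ and $j=k$ are the two candidates above. The conjecture was confirmed for small systems in the following form.

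\begin{THM}[Das--Gan--Sudakov \cite{dgs}, 2016]\label{thm:dgs}
If $n>108k^2\ell(k+\ell)$ and $s\le\binom nk-\binom{n-\ell}{k}$, then $\cL_{n,k}(s)$ minimizes the number of disjoint pairs.
\end{THM}

Frankl, Kohayakawa and R\"odl \cite{fkr} gave asymptotic results for larger $k$. Using a removal lemma of Das and Tran \cite{dt}, Balogh, Das, Liu, Sharifzadeh and Tran \cite{bdlst} proved that Theorem \ref{thm:dgs} also holds for $n\ge Ck^2\ell^3$. They also found a counterexample to the Bollob\'as--Leader conjecture, so some condition on $n$ is necessary.

Among neighbouring problems, Chau, Ellis, Friedgut and Lifshitz \cite{cefl} studied the maximum degree of induced subgraphs of $K(n,k)$ for $n>10000k\ell^5$. Huang, Katona and Yue \cite{hky} studied the maximum total size of the pairwise intersections. Zeng \cite{zeng} recently solved the Kleitman--West problem, the analogue of Question \ref{que:ahl} for pairs meeting in $k-1$ elements, asymptotically for fixed $k$.

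\subsection{Our results}

Our main result shows that the Ahlswede--Katona dichotomy holds in every uniformity, once $n/k$ exceeds an absolute constant.

\begin{THM}\label{thm:main}
\begin{itemize}
\item[(i)] There is a constant $C$ such that, for all $n\ge Ck$ and $0\le s\le\binom nk$, one of $\cL_{n,k}(s)$ and $\cC_{n,k}(s)$ minimizes the number of disjoint pairs among all systems of $s$ sets in $\binom{[n]}{k}$.
\item[(ii)] For every $\eps>0$ there is a constant $C_\eps$ such that $\cL_{n,k}(s)$ is a minimizer whenever $n\ge C_\eps k$ and $s\le(\frac12-\eps)\binom nk$.
\end{itemize}
\end{THM}

Thus the Bollob\'as--Leader conjecture is true for $n\ge Ck$, and only its two extreme constructions are needed. In part (ii), neither the linear dependence on $k$ nor the constant $\frac12$ can be improved; see Section \ref{sec:conc}.

If $k\ge2$ and $n\ge k(2\ell+1)$, then a union of $\ell$ stars has density at most $1-(1-\frac1{2k})^k\le\frac7{16}$. Part (ii) therefore strengthens both Theorem \ref{thm:dgs} and the result of \cite{bdlst}, as follows.

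\begin{COR}\label{cor:stars}
There is a constant $C$ such that $\cL_{n,k}(s)$ minimizes the number of disjoint pairs whenever $n\ge k(2\ell+C)$ and $s\le\binom nk-\binom{n-\ell}{k}$.
\end{COR}

We also answer, in the same range, the question of Poljak and Tuza \cite{pt} on the largest bipartite subgraphs of Kneser graphs.

\begin{COR}\label{cor:cut}
If $n\ge Ck$, then for some $r$ the sets meeting $[r]$ form one side of a maximum cut of $K(n,k)$.
\end{COR}

\subsection{Outline and notation}

In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from two propositions. The first, proved in Section \ref{sec:local}, says that no shifted system close to $\cL_{n,k}(s)$ has fewer disjoint pairs. The second, proved in Section \ref{sec:sums}, is a sharp inequality for sums of independent random variables, and it forces an optimal system to be close to one of the two candidates. Section \ref{sec:conc} contains some remarks and open problems.

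We write $\disj(\cF)$ for the number of unordered disjoint pairs in $\cF$. We write $\disj(\cF,\cG)$ for the number of disjoint pairs in $\cF\times\cG$, and abbreviate $\disj(\{A\},\cG)$ to $\disj(A,\cG)$. The members of $\cF$ containing $i$ form the system $\cF(i)$. The \emph{density} of $\cF$ is $\mu(\cF)=|\cF|/\binom nk$, and $\rho=k/n$ is the density of a star. Expectations, inner products and norms of functions on $\binom{[n]}{k}$ refer to the uniform probability measure. All implicit constants and all $o(1)$ terms are uniform in $k$.

\section{Disjoint pairs}\label{sec:main}

We begin with some standard facts. Since the Kneser graph is regular,
\begin{equation}\label{eq:comp}
\disj(\cF)-\disj\Big(\tbinom{[n]}{k}\setminus\cF\Big)=\Big(|\cF|-\tfrac12\tbinom nk\Big)\tbinom{n-k}{k}.
\end{equation}
Taking the complement and reversing the order of $[n]$ exchanges lexicographic and colexicographic initial segments.

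A system is \emph{shifted} if it is closed under replacing an element of a set by a smaller element outside that set. For $i<j$, the usual shift replaces $j$ by $i$ in each member for which this produces a $k$-set not already present. It does not increase $\disj$. Indeed, split $\binom{[n]}{k}$ into orbits of the transposition $(i\,j)$. The only counts that can change are those between two orbits of size two, each having exactly one set in the system, and after the shift both of these sets contain $i$. Hence for every $s$ some minimizer is shifted.

Let $Tf(A)$ be the average of $f$ over the $k$-sets disjoint from $A$, so that $2\disj(\cF)=\binom nk\binom{n-k}{k}\ip{\one_\cF}{T\one_\cF}$. A function $X(A)=\sum_{i\in A}a_i$ with $\sum_ia_i=0$ will be called \emph{linear}. It satisfies $\|X\|^2=\frac{n-k}{n-1}\rho\sum_ia_i^2$. The orthogonal projection $f^{(1)}$ of $f$ onto the linear functions has coefficients
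\begin{equation}\label{eq:coef}
a_i=\frac{n-1}{n-k}\big(\E[f(A)\mid i\in A]-\E f\big).
\end{equation}
The eigenvalues of $T$ are $(-1)^j\binom{n-k-j}{k-j}/\binom{n-k}{k}$ for $0\le j\le k$, where $j=0$ corresponds to the constants and $j=1$ to the linear functions (see Lov\'asz \cite{lovasz}). Thus, for $n\ge4k$,
\begin{equation}\label{eq:spec}
\ip{f}{Tf}=(\E f)^2-\rho\|f^{(1)}\|^2+O(\rho^2\|f\|^2).
\end{equation}
This spectral viewpoint also underlies \cite{bdlst,dt}. Finally, let $g_1,\dots,g_k$ be independent uniform samples from the list $a_1,\dots,a_n$. Hoeffding \cite[Theorem 4]{hoeffding} proved that, for every convex $\phi:\mathbb R\to\mathbb R$,
\begin{equation}\label{eq:hoef}
\E\phi(X)\le\E\phi(g_1+\dots+g_k).
\end{equation}

We can now state the two ingredients of our proof.

\begin{PROP}\label{prop:local}
There is an $\eps_0>0$ with the following property. Let $2\le k\le\eps_0n$ and $s\le(\frac12+\eps_0)\binom nk$. If $\cF$ is a shifted system of size $s$ with $\mu(\cF\triangle\cL_{n,k}(s))\le\eps_0$, then $\disj(\cF)\ge\disj(\cL_{n,k}(s))$.
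\end{PROP}

\begin{PROP}\label{prop:sums}
Let $k\ge3$ and $w=2^{1/k}-1$. For a random variable $g$ with $\E g=0$ and $|g|\le3$, and independent copies $g_1,\dots,g_k$ of it, put
\[ V(g)=2\min_{m\in\mathbb R}\E|g_1+\dots+g_k+m|-k\E g^2. \]
Then $V(g)\le kw$. Moreover, for every $\eps>0$ there is a $\delta>0$, independent of $k$, such that $V(g)\ge kw-\delta$ implies $k|\E g^3|\ge kw(1-w)-\eps$.
\end{PROP}

Note that $\ln2\le kw\le1$. We have $V(g)=kw$ when $g$ takes only the values $1$ and $-w$. This variable and its negative describe the degrees in the two candidates at density $\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $k=1$ is trivial and the case $k=2$ is Theorem \ref{thm:ak}, so let $k\ge3$. By \eqref{eq:comp} we may assume $s\le\frac12\binom nk$. If either part fails, there is a sequence of shifted systems $\cF$ with $\rho\to0$ and $\mu(\cF)\to\alpha\le\frac12$ such that $\disj(\cF)<\disj(\cL_{n,k}(|\cF|))$ and, if $\alpha=\frac12$, also $\disj(\cF)<\disj(\cC_{n,k}(|\cF|))$.

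\medskip
\noindent\emph{Step 1:} Raise the density to $\frac12$.
\medskip

Suppose $\alpha<\frac12$. We run the star-removal induction of \cite{dgs} backwards. Add a new smallest element to the ground set, and add all $k$-sets containing it both to $\cF$ and to the lexicographic segment. The first system stays shifted, the second stays an initial segment, and the two gain the same number of disjoint pairs. Each such step raises the density by at most $\rho$, so we can repeat it until the density is $\frac12+o(1)$.

We keep the names $n$, $\rho$ and $\cF$, and write $\cL=\cL_{n,k}(|\cF|)$. Note that if $\alpha<\frac12$, then $\cF$ now contains $\Omega(n/k)$ full stars.

\medskip
\noindent\emph{Step 2:} Determine the moments of the degree sequence.
\medskip

Let $p=1-2^{-1/k}=w/(1+w)$. The system $\cL$ has $r=(1+o(1))pn$ full stars. The linear function $|A\cap[r]|-kr/n$ has squared norm $kp(1-p)+o(1)$, and its inner product with $2\one_\cL-1$ is $kp+o(1)$. Hence $\|(2\one_\cL-1)^{(1)}\|^2\ge kw-o(1)$. Put $f=2\one_\cF-1$ and $X=f^{(1)}$. As $\disj(\cF)<\disj(\cL)$, \eqref{eq:spec} gives $\|X\|^2\ge kw-o(1)$.

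Let $g$ be a uniformly random coefficient of $X$. Then $|g|\le1+o(1)$ by \eqref{eq:coef}, and $k\E g^2=\|X\|^2+o(1)$. The optimal $m$ in $V(g)$ is bounded, and $\E f=o(1)$, so \eqref{eq:hoef} gives
\[ \|X\|^2=\ip fX\le\E|X+m|+o(1)\le\E|g_1+\dots+g_k+m|+o(1). \]
Thus $V(g)\ge k\E g^2-o(1)\ge kw-o(1)$. By Proposition \ref{prop:sums},
\[ k\E g^2=kw+o(1)\qquad\text{and}\qquad k|\E g^3|\ge kw(1-w)-o(1). \]

\noindent\emph{Step 3:} Show that $\cF$ is close to one of the candidates.
\medskip

Suppose first that $\E g^3>0$ along a subsequence. Expanding gives $k\E[(1-g)(g+w)^2]\le o(1)$. Since $g\le1+o(1)$, there is an $\eta=o(1)$ such that the values $g<1-\eta$ contribute only $o(1)$ to $k\E(g+w)^2=kw(1+w)+o(1)$. Therefore $\PP(g\ge1-\eta)=(1+o(1))p$.

By \eqref{eq:coef}, there are $(1+o(1))pn$ elements $i$ with $|\cF(i)|=(1-o(1))\binom{n-1}{k-1}$. As $\cF$ is shifted, they form an initial segment of $[n]$. Their stars have a union of density $\frac12+o(1)$, and the part of this union missing from $\cF$ has density $o(pn\rho)=o(1)$. Hence $\mu(\cF\triangle\cL)=o(1)$, contradicting Proposition \ref{prop:local}.

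Now suppose $\E g^3<0$. Then $k\E[(1+g)(g-w)^2]\le o(1)$, so $\cF$ contains only $o(n/k)$ full stars. By Step 1 we must have $\alpha=\frac12$, and no stars were added. The complement of $\cF$, with the order of $[n]$ reversed, is shifted. By the preceding argument it is close to a lexicographic segment, and by \eqref{eq:comp} it has fewer disjoint pairs than that segment. This again contradicts Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cut}]
The cut defined by $\cF$ has $|\cF|\binom{n-k}{k}-2\disj(\cF)$ edges. By Theorem \ref{thm:main}, some maximum cut has a lexicographic segment as one side. Between two consecutive unions of full stars, $\disj(\cL_{n,k}(s))$ is an affine function of $s$, so we may take this side to be such a union.
\end{proof}

\section{Almost lexicographic systems}\label{sec:local}

In this section we prove Proposition \ref{prop:local}. When $k$ is much larger than $\sqrt n$, almost all pairs of sets intersect, and we can no longer estimate $\disj(A,\cF)$ by a union bound over the elements of $A$. Instead we study how a system looks inside the complement of a set.

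For $f:\binom{[n]}{l}\to\mathbb R$ and $J\subset[n]$, let $f_J$ be the average of $f$ over the $l$-sets disjoint from $J$. If $l,j\le k\le n/4$ and $J$ is a uniformly random $j$-set, then
\begin{equation}\label{eq:var}
\E f_J=\E f\qquad\text{and}\qquad\Var f_J\le2\rho^2\Var f.
\end{equation}
For $l=j=k$ this follows from the eigenvalues of $T$. In general, replace $f$ by its averages over the $l$-subsets of $k$-sets, and note that $f_J$ is the average of $f_A$ over the $k$-sets $A\supset J$. Neither averaging increases the variance.

We need three lemmas, whose proofs we postpone to the end of the section. The first is a version of the level-$1$ inequality, and the third is an estimate of hypercontractive type; see \cite{odonnell} for their classical forms. The \emph{pair density} of a system $\cH$ is $\ip{\one_\cH}{T\one_\cH}$, the proportion of all disjoint pairs that lie in $\cH$.

\begin{LEMMA}\label{lem:level}
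Let $n\ge2k$, $0<\nu\le\frac12$ and $0\le\gamma\le5$. Suppose $f:\binom{[n]}{k}\to[0,1]$ has $\E f\le\nu$, and $X$ is linear with $\|X\|^2\le9\nu$ and all coefficients at most $\gamma$. Then $\ip fX\le\gamma\E f+O\big(\nu/\sqrt{\ln(1/\nu)}\big)$.
\end{LEMMA}

\begin{LEMMA}\label{lem:diverse}
Let $0<\eps\le1$, and let $\rho$ be sufficiently small in terms of $\eps$. If $\cH\subset\binom{[n]}{k}$ satisfies $|\cH|-|\cH(i)|\ge\eps\binom{n-1}{k-1}$ for all $i$, then its pair density is at least $\eps^2\rho^2/2$.
\end{LEMMA}

\begin{LEMMA}\label{lem:tail}
Let $\rho$ be sufficiently small, $l\le2k$ and $j\le k$. Let $f:\binom{[n]}{l}\to[0,1]$ and $\tau\ge\max\{\rho^3,2\E f\}$. Then a uniformly random $j$-set $J$ satisfies $\PP(f_J\ge\tau)\le\rho^2\E f$.
\end{LEMMA}

We shall also apply these results on subsets of $[n]$ with at least $n/3$ elements, which changes $\rho$ by at most a factor of $3$.

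\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $\cL=\cL_{n,k}(s)$. Suppose we have a sequence of counterexamples with $\rho\to0$, $\mu(\cF)\le\frac12+o(1)$ and $\mu(\cF\triangle\cL)\to0$.

Choose $r$ so that $\cS\subset\cL\subset\cS\cup\cW$, where $\cS$ consists of the sets meeting $[r]$ and $\cW$ of the sets with least element $r+1$. Clearly $r\ge1$. Put
\[ U=[n]\setminus[r+1],\qquad m=|U|,\qquad\omega=\mu(\cW),\qquad D=\tbinom{n-k-r}{k-1},\qquad Q=\tbinom nk\tbinom{n-k}{k}. \]
We have $\binom{n-r}{k}\ge(\frac12-o(1))\binom nk$ and $(k-1)(2^{1/k}-1)\le\ln2$. It follows that $m\ge n/2$, that $\binom mk\binom{m-k}{k}=\Theta(Q)$, and that
\begin{equation}\label{eq:sizes}
r(k-1)\le(\ln2+o(1))m,\qquad(\tfrac12-o(1))\rho\le\omega\le\rho,\qquad D=(1+o(1))\omega\tbinom{n-k}{k}.
\end{equation}

\noindent\emph{Step 1:} Find an exact formula for $\disj(\cF)-\disj(\cL)$.
\medskip

Define
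\[ \cX=\cF\cap\tbinom Uk,\qquad\cY=\cW\cap\cF,\qquad\oY=\cW\setminus\cF,\qquad\cZ=\cS\setminus\cF. \]
Let $\cZ_1$ consist of those members of $\cZ$ with exactly one element in $[r+1]$, and let $\cZ_2=\cZ\setminus\cZ_1$. Since $\cF$ is shifted, we have the following.
\begin{itemize}
\item[(S1)] Replacing any element of a set in $\cX$ by $r+1$ gives a set in $\cY$.
\item[(S2)] Replacing the least element of a set in $\cZ_1$ by $r+1$ gives a set in $\oY$.
\end{itemize}

All sets $A\notin\cS$ have the same value $\sigma$ of $\disj(A,\cS)$. If $|Z\cap[r]|=j\ge1$, then $\sigma-\disj(Z,\cS)=\sum_{i=0}^{j-1}\binom{n-k-r+i}{k-1}$. Moreover, $\disj(Z,\cW)$ is the last term of this sum if $r+1\notin Z$, and is zero otherwise. Thus $\pi(Z)=\sigma-\disj(Z,\cS\cup\cW)$ vanishes on $\cZ_1$ and is at least $D$ on $\cZ_2$. Using $\disj(\cL)=\disj(\cS)+\sigma(|\cX|+|\cY|-|\cZ|)$, we find that $\disj(\cF)-\disj(\cL)$ equals
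\begin{equation}\label{eq:Phi}
\Phi(\cX,\cZ)=\disj(\cX)+\disj(\cZ)+\disj(\cX,\cY)+\disj(\cZ,\oY)+\sum_{Z\in\cZ}\pi(Z)-\disj(\cX,\cZ).
\end{equation}
By assumption, this is negative.

For a set $A$, let $y(A)$ be the proportion of members of $\cY$ among the sets in $\cW$ disjoint from $A\cap U$, and let $\bar y(A)=1-y(A)$. Identifying $\cW$ with $\binom{U}{k-1}$, we can apply \eqref{eq:var} to $y(A)$ for random $A$, after conditioning on $|A\cap U|$. For $X\in\cX$, and for $Z\in\cZ$ with $r+1\notin Z$, we have
\begin{equation}\label{eq:ydeg}
\disj(X,\cY)=\tbinom{m-k}{k-1}y(X)=(1-o(1))Dy(X)\qquad\text{and}\qquad\disj(Z,\oY)\ge D\bar y(Z).
\end{equation}

\noindent\emph{Step 2:} Show that $\disj(\cX,\cZ)=o(\rho^2Q)$.
\medskip

Let $x,y,z,z_2$ be the sizes of $\cX,\cY,\cZ,\cZ_2$, each divided by $|\cW|$. Since $|\cF|=|\cL|$, we have $|x-z|\le1$. Also $\nu=\omega(x+z)$ tends to $0$. Put $\kappa=\max\{1-y,\min\{z,\frac34\}\}$.

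\begin{CLAIM}\label{clm:deg}
For every $i$ we have
\[ |\cX(i)|\le\min\{x,y\}|\cW|,\qquad|\cZ_1(i)|\le\kappa|\cW|,\qquad|\cZ_1(i)|+|\cZ(i)|\le(2+o(1))|\cW|. \]
If $i\le r+1$, then $|\cZ_2(i)|=o(|\cW|)$.
\end{CLAIM}

\begin{proof}
The first bound follows from (S1). Suppose $i\le r+1$. Then $|\cZ_1(i)|\le|\oY|$ by (S2). Replacing $i$, in a member of $\cZ_2(i)$, by any new element of $U$ gives a member of $\cZ\cup\oY$. Each set arises in this way at most $k$ times, so $|\cZ_2(i)|\le\frac{k}{m-k}(|\cZ|+|\cW|)=o(|\cW|)$.

If instead $i\in U$, then \eqref{eq:sizes} gives $|\cZ_1(i)|\le r\binom{m-1}{k-2}\le\frac34|\cW|$ and $|\cZ(i)|\le\binom{n-1}{k-1}-\binom{m-1}{k-1}\le(1+o(1))|\cW|$.
\end{proof}

Let $h=\one_\cX-\one_\cZ$. Then
\[ \|h^{(1)}\|^2=\ip{\one_\cX}{\one_\cX^{(1)}}+2\ip{\one_\cX}{-\one_\cZ^{(1)}}+\ip{\one_{\cZ_1}}{\one_{\cZ_1}^{(1)}}+\ip{\one_{\cZ_2}}{(\one_{\cZ_1}+\one_\cZ)^{(1)}}. \]
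We apply Lemma \ref{lem:level} to each term. By \eqref{eq:coef}, the coefficients of $-\one_\cZ^{(1)}$ are at most $2\nu$, and those of the other three linear functions are controlled by Claim \ref{clm:deg}. This gives
\[ \rho\|h^{(1)}\|^2\le\omega^2\big(x\min\{x,y\}+\kappa z+2z_2+o(x+z)\big). \]
Next, \eqref{eq:var} and the Cauchy--Schwarz inequality give
\[ \sum_{X\in\cX}y(X)\ge\big(xy-O(\sqrt{\rho x})\big)|\cW|\qquad\text{and}\qquad\sum_{Z\in\cZ}\bar y(Z)\ge\big(z(1-y)-O(\sqrt{\rho z})\big)|\cW|. \]
Only $o(|\cW|)$ members of $\cZ$ contain $r+1$, so \eqref{eq:sizes} and \eqref{eq:ydeg} yield
\[ \disj(\cX,\cY)+\disj(\cZ,\oY)+\sum_{Z\in\cZ}\pi(Z)\ge\omega^2Q\big(xy+z(1-y)+z_2-o(1+x+z)\big). \]
The other three terms of \eqref{eq:Phi} sum to $\frac12Q\ip h{Th}$. By \eqref{eq:spec}, the inequality $\Phi<0$ now implies
\begin{equation}\label{eq:F}
F:=(x-z)^2+x(2y-\min\{x,y\})+z(2-2y-\kappa)\le o(1+x+z).
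\end{equation}

\begin{CLAIM}\label{clm:F}
We have $F>0$ whenever $x,z>0$ and $0\le y\le1$.
\end{CLAIM}

\begin{proof}
If $\kappa=1-y$, then $F\ge xy+z(1-y)>0$. So assume $\kappa=\min\{z,\frac34\}$ and $y>\frac14$. If $x\ge1$, then $F\ge(x-z)^2+xy+z(\frac54-2y)$. This is affine in $y$, positive at $y=0$, and at least $\frac x4-\frac9{64}>0$ at $y=1$. If $x<1$, we use
\[ F\ge z(z-\kappa)+2xy(1-z)+2z(1-x)(1-y). \]
The right-hand side is positive for $z\le1$, and is at least $z(z-\frac34)-2(z-1)>0$ for $z>1$.
\end{proof}

If $x$ and $z$ tended to infinity along a subsequence, we would have $F/x\ge2-y-\kappa-o(1)\ge\frac14-o(1)$, contrary to \eqref{eq:F}. So they are bounded, and then \eqref{eq:F} and Claim \ref{clm:F} force $xz\to0$. Hence $\mu(\cX)\mu(\cZ)=o(\rho^2)$, and by \eqref{eq:var},
\[ \disj(\cX,\cZ)/Q\le\mu(\cX)\mu(\cZ)+2\rho\sqrt{\mu(\cX)\mu(\cZ)}=o(\rho^2). \]

\noindent\emph{Step 3:} Show that a typical disjoint pair in $\cX\times\cZ$ cannot exist.
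\medskip

Keeping $\cY$ fixed, replace $(\cX,\cZ)$ by a minimal pair of subsystems for which \eqref{eq:Phi} is negative. This preserves (S1), (S2) and the conclusion of Step 2. Deleting any one set would increase $\Phi$, so all $X\in\cX$ and $Z\in\cZ$ satisfy
\begin{equation}\label{eq:min}
\disj(X,\cZ)>\disj(X,\cY)\qquad\text{and}\qquad\disj(Z,\cX)>\disj(Z,\oY)+\pi(Z).
\end{equation}
Call the disjoint pairs $(X,Z)\in\cX\times\cZ$ \emph{edges}, and let $e$ be their number. Then $0<e=o(\rho^2Q)$, and $e$ exceeds each of the other terms in \eqref{eq:Phi}.

Set $\eta=\frac1{100}$, and call $Z\in\cZ$ \emph{light} if $\disj(Z,\cX)<\eta D$. By \eqref{eq:min} and \eqref{eq:ydeg}, a light set $Z$ lies in $\cZ_1$ and has $\bar y(Z)<\eta$.

\begin{CLAIM}\label{clm:light}
For all but $o(e)$ edges $(X,Z)$, the set $Z$ is light and the pair density of $\cZ$ inside $[n]\setminus X$ is less than $\rho^2/200$.
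\end{CLAIM}

\begin{proof}
Suppose $Z$ is not light, and work on the ground set $U\setminus Z$. The members of $\cX$ there form a system $\cH$. By \eqref{eq:sizes}, its size is at least $\eta/3$ times that of a star on this ground set.

If every $\cH(i)$ has at most $\eta/6$ times the size of a star, then $\cH$ has pair density $\Omega(\rho^2)$ by Lemma \ref{lem:diverse}. Otherwise (S1) gives $y(Z)\ge\eta/7$. In that case, choose a random disjoint pair consisting of a $k$-set $A$ and a $(k-1)$-set $B$ in $U\setminus Z$. By \eqref{eq:var}, the probability that $A\in\cX$ and $B\cup\{r+1\}\in\cY$ is at least $\mu(\cH)y(Z)-O(\rho\sqrt{\mu(\cH)})=\Omega(\rho)$.

For a $2k$-subset of $U$, let $f$ be the proportion of its partitions into two $k$-sets in which both parts belong to $\cX$. For a $(2k-1)$-subset of $U$, let $f'$ be the proportion of its partitions into a $k$-set $A$ and a $(k-1)$-set $B$ in which $A\in\cX$ and $B\cup\{r+1\}\in\cY$. We have shown that $f_{Z\cap U}=\Omega(\rho^2)$ or $f'_{Z\cap U}=\Omega(\rho)$. On the other hand,
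\[ \E f=O(e/Q)=o(\rho^2)\qquad\text{and}\qquad\E f'=O(e/(\rho Q))=o(\rho). \]
By Lemma \ref{lem:tail}, applied for each value of $|Z\cap U|$, the sets that are not light have density $O(\rho e/Q)$. They therefore lie in only $O(\rho e)$ edges.

The second assertion follows from Lemma \ref{lem:tail} in the same way, as the pair density of $\cZ$ on $[n]$ is at most $2e/Q=o(\rho^2)$.
\end{proof}

\begin{CLAIM}\label{clm:ybar}
All but $o(e)$ edges $(X,Z)$ satisfy $\bar y(X)<3\eta$.
\end{CLAIM}

\begin{proof}
Fix a light set $Z$. For a random $k$-set $X\subset U\setminus Z$, the quantity $\bar y(X\cup Z)$ has mean $\bar y(Z)<\eta$ and, by \eqref{eq:var}, variance $O(\rho^2\bar y(Z))$. By Chebyshev's inequality and \eqref{eq:min}, the number of $X$ with $\bar y(X\cup Z)\ge2\eta$ is $O(\rho\bar y(Z)D)=O(\rho)\disj(Z,\cX)$. Together with Claim \ref{clm:light}, this shows that all but $o(e)$ edges have $\bar y(X\cup Z)<2\eta$.

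Now fix $X\in\cX$ with $\bar y(X)\ge3\eta$. For a random $k$-set $Z$ disjoint from $X$, the quantity $\bar y(X\cup Z)$ has mean $\bar y(X)$ and variance $O(\rho^2y(X))$. So the number of $Z$ with $\bar y(X\cup Z)<2\eta$ is $O(\rho y(X)D)=O(\rho)\disj(X,\cZ)$. Summing over these $X$ proves the claim.
\end{proof}

By averaging, there is a set $X\in\cX$ such that a $(1-o(1))$-proportion of the edges at $X$ satisfy the conclusions of both claims. Let $\cH$ consist of the light sets disjoint from $X$. By \eqref{eq:min} and \eqref{eq:ydeg}, $|\cH|\ge(1-o(1))(1-3\eta)D\ge0.96D$.

For $i\le r+1$, (S2) gives $|\cH(i)|\le\bar y(X)D\le0.03D$. For $i\in U$, \eqref{eq:sizes} gives $|\cH(i)|\le r\binom{m-k-1}{k-2}\le0.75D$. Thus $|\cH|-|\cH(i)|\ge0.21D\ge0.1\binom{n-k-1}{k-1}$ for all $i$. By Lemma \ref{lem:diverse}, the pair density of $\cH$ inside $[n]\setminus X$ is at least $\rho^2/200$. This contradicts the choice of $X$, and proves the proposition.
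\end{proof}

It remains to prove the lemmas. Suppose $f:\binom{[n]}{k}\to[0,1]$ has mean $\alpha>0$, and $X$ is linear with coefficients $a_i$. Jensen's inequality and \eqref{eq:hoef} give
\begin{equation}\label{eq:ent}
\frac{\ip fX}{\alpha}\le\ln\frac{\E e^X}{\alpha}\le\ln\frac1\alpha+\rho\sum_i(e^{a_i}-1-a_i).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $\Lambda=\ln(1/\nu)$ and $\gamma'=\gamma+\Lambda^{-1/2}$, and apply \eqref{eq:ent} to $\Lambda X/\gamma'$. As $(e^a-1-a)/a^2$ is increasing, the last term is at most $\rho\sum_ia_i^2e^\Lambda/\gamma'^2=O(\gamma'^{-2})$. Since $\alpha\ln(1/\alpha)\le\alpha\Lambda+\nu$, we obtain
\[ \ip fX\le\frac{\gamma'}{\Lambda}\big(\alpha\Lambda+\nu+O(\nu/\gamma'^2)\big)=\gamma\alpha+O(\nu\Lambda^{-1/2}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diverse}]
Let $\alpha=\mu(\cH)$ and $\gamma=\max_i|\cH(i)|/\binom{n-1}{k-1}$, so that $\alpha\ge\rho(\gamma+\eps)$. If $\alpha\ge3\rho$, the result follows from \eqref{eq:spec} and the trivial bound $\|\one_\cH^{(1)}\|^2\le\alpha$. Otherwise, Lemma \ref{lem:level} gives $\|\one_\cH^{(1)}\|^2\le(\gamma+o(1))\alpha$ as $\rho\to0$. By \eqref{eq:spec}, the pair density is then at least $\alpha(\alpha-\rho\gamma-o(\rho))\ge\eps^2\rho^2/2$.
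\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Delete the elements of $J$ one at a time, and let $\alpha_t$ be the mean of $f$ after $t$ deletions. Condition on the first $t$ deletions, and assume $\alpha_t>0$. Put $\rho_t=l/(n-t)$. Let $\rho_t+a_i$ be the probability that $i$ lies in a surviving $l$-set chosen with probability proportional to $f$. Applying \eqref{eq:ent} on the current ground set gives $\sum a_i^2\le\ln(1/\alpha_t)+\rho_t\sum a_i^2$, so $\sum a_i^2\le2\ln(1/\alpha_t)$.

Deleting $i$ multiplies the mean by $1+b_i$, where $b_i=-a_i/(1-\rho_t)\le3\rho$. Let $K=\rho^{-1/3}$. For $1\le a\le K$ we have $(1+b_i)^a\le1+ab_i+K^2b_i^2$, and hence
\[ \E\alpha_{t+1}^a\le\alpha_t^a\Big(1+\frac{3K^2}{n}\ln\frac1{\alpha_t}\Big)\le\alpha_t^{\,a-3K^2/n}. \]
Iterating, we get $\E f_J^K\le\alpha_0^{K-3K^2\rho}\le\alpha_0^{K-1}$. By Markov's inequality,
\[ \PP(f_J\ge\tau)\le\alpha_0\tau^{-2}(\alpha_0/\tau)^{K-2}\le\alpha_0\rho^{-6}2^{2-K}\le\rho^2\alpha_0.\qedhere \]
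\end{proof}

\section{Sums of independent random variables}\label{sec:sums}

We now prove Proposition \ref{prop:sums}. The first-order conditions at a maximizer of $V$ lead to a differential inequality for a truncated Laplace transform, in the spirit of the methods of Stein and Herbst. Integrating it bounds a certain integral from above, and our key lemma bounds the same integral from below.

Throughout this section, $k\ge3$ and
\[ q=2^{-1/k},\qquad p=1-q<0.207,\qquad w=p/q,\qquad v=kp\in[0.6,\ln2],\qquad\gamma_0=q-p. \]
For $\theta>0$, let $S(\delta)=2\sinh(\theta\delta/2)/\delta$, with $S(0)=\theta$. Given a bounded random variable $g$ and an independent copy $g'$, define
\[ M(\theta)=\E e^{-\theta g},\qquad N(\theta)=\frac12\E\frac{(g-g')(e^{-\theta g'}-e^{-\theta g})}{S(\min\{|g-g'|,1\})},\qquad J_\Theta(g,m)=k\int_0^\Theta\frac{Ne^{\theta m}}{M^{k+1}}\,d\theta. \]

Call $g$ \emph{admissible} if $|g|\le q$, $\E g=0$ and $\E g^2=pq$. In that case put $\gamma=\E g^3/(pq)$ and $\Gamma=\gamma_0^2-\gamma^2$. Since $\E[(q\mp g)(g\pm p)^2]=pq(\gamma_0\mp\gamma)$, we have $|\gamma|\le\gamma_0$.

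\begin{LEMMA}\label{lem:J}
There is an absolute constant $c_0>0$ such that if $g$ is admissible, $m\ge(v-\frac12)\gamma/\gamma_0$ and $\Theta\ge2$, then $J_\Theta(g,m)\ge q(1-e^{-\Theta/4}+c_0\Gamma)$.
\end{LEMMA}

Before proving the lemma, we show how it implies the proposition.

\begin{proof}[Proof of Proposition \ref{prop:sums}]
Let $\xi$ be an independent standard Gaussian, and for small $\eta>0$ put
\[ V_\eta(g)=2\min_m\E|g_1+\dots+g_k+\eta^2\xi+m|-k\E g^2-\eta(k\E g^3)^2. \]
By weak compactness, $V_\eta$ has a maximizer $g$ among the mean-zero laws on $[-3,3]$. The optimal $m$ is unique, and $Y=g_1+\dots+g_k+\eta^2\xi+m$ has median $0$. Asymptotic notation in this proof refers to $\eta\to0$. The variable with values $1$ and $-w$ shows that $V_\eta(g)\ge kw-O(\eta)$. It follows that $k\E g^2$, $k\E g^3$ and $m$ are bounded.

\medskip
\noindent\emph{Step 1:} Derive the first-order conditions.
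\medskip

Let $Y'=Y-g_1$ and $\Psi(x)=\E|Y'+x|$. Then $|\Psi'|\le1$, $\E\Psi'(g)=0$, and $\Psi''$ is twice the density of $-Y'$. Move the law of $g$ towards any other mean-zero law and differentiate. This shows that the law of $g$ maximizes the integral of $2\Psi(x)-x^2-2\eta(k\E g^3)x^3$ among such laws. Introducing a Lagrange multiplier for the mean, we obtain a cubic
\[ \Pi(x)=\tfrac12x^2+\eta(k\E g^3)x^3+ax+a' \]
such that $\Psi\le\Pi$ on $[-3,3]$, with equality on the support of $g$.

If $3$ were in the support, then $\Psi'(3)\ge\Pi'(3)$ would give $a\le-2+O(\eta)$. A support point $x\le0$ would then have $\Psi'(x)\le\Pi'(x)<-1$, which is impossible. The same argument excludes $-3$. Hence $\Psi'=\Pi'$ on the support, and taking expectations gives $a=O(\eta)$. In particular, $|g|\le1+O(\eta)$.

Furthermore, $\E|Y|=k\E[g\Psi'(g)]+O(\eta^2)=k\E g^2+O(\eta)$. So $V_\eta(g)=k\E g^2+O(\eta)$, and therefore $\E g^2\ge(1-O(\eta))w$.

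Let $x'<x$ be support points. Since $\Psi$ and $\Pi$ agree to first order at both, $\Psi''$ and $\Pi''=1+O(\eta)$ have the same integral and the same first moment on $[x',x]$. That is,
\begin{equation}\label{eq:stat}
2\PP(x'<-Y'<x)=(1+O(\eta))(x-x'),\qquad\E[-Y'\mid x'<-Y'<x]=\frac{x+x'}2+O(\eta).
\end{equation}

\noindent\emph{Step 2:} Bound $J_\Theta$ from above.
\medskip

Let $\sigma$ be the largest number for which $|\sigma g|\le q$ and $\E(\sigma g)^2\le pq$. By Step 1,
\begin{equation}\label{eq:scale}
\Omega(1)\le\sigma\le q+O(\eta)\qquad\text{and}\qquad\E(\sigma g)^2\ge(1-O(\eta))pq.
\end{equation}
For the duration of this step, multiply $g$, $m$, $Y$ and $Y'$ by $\sigma$. Fix $\Theta\ge2$, and let $0<\theta\le\Theta$.

Every gap in the support of $g$ now has length at most $1$. This is clear unless the gap is $(-a,b)$ with $a,b>0$. In that case $\E(g+a)(g-b)\ge0$ gives $ab\le pq$, and then $(q-a)(q-b)\ge0$ gives $a+b\le1$.

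Put $\Lambda(x)=2\E[e^{-\theta Y'}\one_{Y'>-x}]$. By \eqref{eq:stat} and Jensen's inequality, any support points $x'<x$ satisfy
\[ \Lambda(x)-\Lambda(x')\ge\frac{1-o(1)}{\sigma}(x-x')e^{\theta(x+x')/2}=\frac{1-o(1)}{\sigma}\cdot\frac{e^{\theta x}-e^{\theta x'}}{S(x-x')}. \]
If $x-x'>1$, we can sum this inequality along a chain of support points with steps of length at most $1$. As $S$ is increasing, this replaces $S(x-x')$ by $S(1)$. Now let $\varphi(\theta)=2\E[e^{-\theta Y}\one_{Y>0}]=\E[e^{-\theta g}\Lambda(g)]$. We obtain
\[ M\,\E[ge^{-\theta g}\Lambda(g)]+M'\varphi=\tfrac12\E\big[(g-g')e^{-\theta(g+g')}(\Lambda(g)-\Lambda(g'))\big]\ge\frac{1-o(1)}{\sigma}N. \]
Also $-\varphi'=m\varphi+k\E[ge^{-\theta g}\Lambda(g)]+O(\eta^2)$, and $M\ge1$. Hence
\[ -\Big(\frac{\varphi e^{\theta m}}{M^k}\Big)'\ge\frac{1-o(1)}{\sigma}\cdot\frac{kNe^{\theta m}}{M^{k+1}}-o(1). \]
Since $\varphi(0)=1$ and $\varphi\ge0$, integrating gives $J_\Theta(g,m)\le\sigma+o(1)$.

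\medskip
\noindent\emph{Step 3:} Compare with Lemma \ref{lem:J}.
\medskip

We return to the original scale. By \eqref{eq:scale}, we can make $\sigma g$ admissible by mixing its law with the uniform law on $\{-q,q\}$, the latter having weight $O(\eta/k)$. This changes $M$ and $N$ by $O_\Theta(\eta/k)$, and so changes $J_\Theta$ by $o(1)$. After negating both $g$ and $m$ if necessary, Lemma \ref{lem:J} applies and gives
\[ q(1-e^{-\Theta/4}+c_0\Gamma)\le\sigma+o(1)\le q+o(1). \]
As $\Theta$ is arbitrary, $\sigma=q+o(1)$ and $\Gamma=o(1)$. Thus $k\E g^2=kw+o(1)$ and $k|\E g^3|=kw(1-w)+o(1)$. In particular $\max V_\eta=kw+o(1)$, and letting $\eta\to0$ proves that $V\le kw$.

Finally, suppose $V(\tilde g)\ge kw-\eta^2$. Since $V_\eta(\tilde g)\le V_\eta(g)$ and $V(g)\le kw$, we get $(k\E\tilde g^3)^2\ge(k\E g^3)^2-O(\eta)$. Taking $\eta$ sufficiently small and $\delta=\eta^2$ completes the proof.
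\end{proof}

To prove Lemma \ref{lem:J}, we compare the integrand with an exact derivative. We first introduce the quantities involved. Put
\[ \lambda=\tfrac12(1+\gamma/\gamma_0),\qquad z=\lambda\gamma_0,\qquad m_*=(v-\tfrac12)(2\lambda-1),\qquad t=e^{-\theta},\qquad u=1-t, \]
so that $\Gamma=4z(\gamma_0-z)$. Define functions $d$, $b$ and $\beta$ of $\theta$ by
\[ 1-d=\frac{2(q+pt)^k-1}{t},\qquad b=\sqrt t\,(1-\lambda d),\qquad-b'-m_*b=v\sqrt t\,\beta. \]
The function $b$ interpolates between the transforms $\varphi$ of the two extremal laws, which correspond to $\lambda=0$ and $\lambda=1$. Further, let
\begin{gather*}
A=1-qu(1-\lambda d),\qquad B=pqu\beta,\qquad L=1-qu+zu,\\
H=2-u-\frac{2\theta t}{u}=\sum_{j\ge2}\frac{2u^j}{j(j+1)},\\
c_1=\frac12\Big(\frac\theta2\coth\frac\theta2-1\Big)=\frac14\sum_{j\ge2}\frac{(j-1)u^j}{j(j+1)},\qquad c_2=\frac{u^3}{4}(1.2A-0.5B),\qquad c=\min\{c_1,c_2\}.
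\end{gather*}
The following elementary estimate is proved at the end of the section.

\begin{LEMMA}\label{lem:num}
We have $0\le\beta\le1$ and $A+c\Gamma-\beta(L-\Gamma H/4)\ge u\Gamma/2000$.
\end{LEMMA}

In particular $0\le B\le pu\le A$, and so $c\ge0$.

\begin{proof}[Proof of Lemma \ref{lem:J}]
As $J_\Theta$ increases with $m$, we may take $m=m_*$. Since $S(1)=u/\sqrt t$,
\[ -\Big(\frac{be^{\theta m}}{M^k}\Big)'=\frac{ke^{\theta m}}{qS(1)M^{k+1}}\big((1-A)M'+BM\big). \]
We have $b(0)=1$, $b\le e^{-\theta/2}$, $m\le\frac14$ and $M\ge1$. Hence, with $\mathcal E=S(1)N-(1-A)M'-BM$,
\begin{equation}\label{eq:Jlow}
\frac{J_\Theta}{q}\ge1-e^{-\Theta/4}+\int_0^\Theta\frac{ke^{\theta m}}{qS(1)M^{k+1}}\,\mathcal E\,d\theta.
\end{equation}

We first bound $\mathcal E$ from below by the expectation of a function of $g$. The product formula for $\sinh$ shows that $\ln S(\delta)$ is concave in $\delta^2$, and its derivative with respect to $\delta^2$ at $\delta=1$ is $c_1$. Since $0\le c\le c_1$, we have $S(1)/S(\min\{\delta,1\})\ge1+c(1-\delta^2)$ for all $\delta\ge0$. Substituting this into $N$ and using the moments of $g'$ gives
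\[ \mathcal E\ge\E F(g),\qquad\text{where}\quad F(x)=e^{-\theta x}\big(c(x^3+(3pq-1)x-pq\gamma)-Ax-B\big). \]

Let $x_1<0<x_2$ be the roots of $x^2-\gamma x-pq$. They lie in $[-q,q]$, and $(x_2-x_1)^2=1-\Gamma$. The mean-zero variable $g_*$ with values $x_1$ and $x_2$ has the same first three moments as $g$. Writing $A_*=A+c\Gamma$ and $y=B/A_*$, we have
\begin{equation}\label{eq:Ffac}
F(x)=e^{-\theta x}\big(c(x-x_1)(x-x_2)(x+\gamma)-A_*(x+y)\big).
\end{equation}
Let $M_*(\theta)=\E e^{-\theta g_*}$.

\begin{CLAIM}\label{clm:two}
$\E F(g_*)\ge M_*'\,u\Gamma/2000$.
\end{CLAIM}

\begin{proof}
Define $h(\delta^2)=\frac\delta2\coth\frac{\theta\delta}2$. A direct calculation gives $pqM_*/M_*'=h(1-\Gamma)+\gamma/2$. The partial fraction expansion of $\coth$ shows that $h$ is concave. Since $u(h(1)+\gamma/2)=L$ and $4uh'(1)=H$, we get $BM_*\le\beta(L-\Gamma H/4)M_*'$. As $\E F(g_*)=A_*M_*'-BM_*$, the claim follows from Lemma \ref{lem:num}.
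\end{proof}

\begin{CLAIM}\label{clm:herm}
$\E F(g)\ge\E F(g_*)$.
\end{CLAIM}

\begin{proof}
We use the classical interpolation argument for moment problems \cite{ks}. It suffices to show that the divided difference $F[x_1,x_1,x_2,x_2,x]$ is nonnegative for $|x|\le q$. Indeed, $F$ then lies above the cubic that agrees with it to first order at $x_1$ and $x_2$, and this cubic has the same expectation under $g$ and $g_*$.

Write $\psi(x)=e^{-\theta x}$, and let $W$ be a uniformly random convex combination of $x_1$, $x_2$ and $x$, so that $W\ge-q$. By the Hermite--Genocchi formula, the first term in \eqref{eq:Ffac} contributes
\[ \frac c2\,\E\big[e^{-\theta W}(\theta^2(W+\gamma)-2\theta)\big]\ge-\frac{c\theta}2\big(2+\theta(q-\gamma)\big)\E e^{-\theta W} \]
to the divided difference.

By Claim \ref{clm:two}, $\E[(g_*+y)e^{-\theta g_*}]\le0$, so $x_1\le-y\le0$. Write $-y=ax_1+(1-a)x_2$ with $0\le a\le1$. By the Leibniz rule, the second term in \eqref{eq:Ffac} contributes
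\[ -A_*\big(a\,\psi[x_1,x_2,x,x_2]+(1-a)\,\psi[x_1,x_2,x,x_1]\big). \]
Now
\[ -\psi[x_1,x_2,x,\zeta]=\frac{\theta^3}2\,\E\Big[e^{-\theta W}\int_0^1(1-\tau)^2e^{-\theta\tau(\zeta-W)}\,d\tau\Big] \]
is convex in $\zeta$, and $ax_2+(1-a)x_1=\gamma+y$. Using $W\ge-q$ and $e^{-\tau}\ge1-\tau$, we see that the second contribution is at least
\[ \frac{A_*\theta^3\,\E e^{-\theta W}}{2(3+\theta(q+\gamma+y))}. \]
It therefore suffices to prove $c(2+\theta(q-\gamma))(3+\theta(q+\gamma+y))\le\theta^2(A+c\Gamma)$, which rearranges to
\begin{equation}\label{eq:cvx}
c\Big(\frac6{\theta^2}+\frac{5q-\gamma+2y}{\theta}+q^2-\gamma_0^2+y(q-\gamma)\Big)\le A.
\end{equation}

In Gregory's series $u/\theta=1-\frac u2-\frac{u^2}{12}-\frac{u^3}{24}-\frac{19u^4}{720}-\frac{3u^5}{160}-\cdots$, all coefficients after the first are negative. By the weighted AM--GM inequality, the last four displayed terms sum to at most $-u^3/6$. Thus $1/\theta\le\vartheta:=\frac1u-\frac12-\frac{u^2}6$, and $\vartheta\ge\frac13$.

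We have $5q-\gamma\le6-7p$, $q^2-\gamma_0^2\le2p$, $q-\gamma\le2$ and $y\le y_0:=B/A$. So the bracket in \eqref{eq:cvx} is at most $(\vartheta+1)(6\vartheta+2y_0)$. As $c\le c_2$, two applications of AM--GM show that the left-hand side of \eqref{eq:cvx}, divided by $A$, is at most
\[ \frac{u^3}{16}(4.8-2y_0)(6\vartheta+2y_0)(\vartheta+1)\le\frac9{16}u^3(\vartheta+0.8)^2(\vartheta+1)\le\frac9{16}\Big(1+\frac{11u}{30}-\frac{u^3}6\Big)^3. \]
This is at most $\frac9{16}\cdot1.21^3<1$, as required.
\end{proof}

The two claims give $\mathcal E\ge M_*'u\Gamma/2000\ge0$ for all $\theta$. For $1\le\theta\le2$ we have $kM_*'\ge kpq\,\theta e^{-\theta}=\Omega(1)$ and $M^{k+1}=O(1)$. So the integral in \eqref{eq:Jlow} is at least $c_0\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num}]
We reduce the statement to polynomial inequalities in $u$ alone. Let $\pi_j=\binom kjw^j$ for $1\le j\le k$. Then $\sum\pi_j=1$, $\sum j\pi_j=2v$ and $1-d=\sum\pi_jt^{j-1}$. By definition,
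\[ v\beta=\big(v-(2v-1)\lambda\big)(1-\lambda d)+\lambda d'\ge0. \]
This is a quadratic in $\lambda$ with leading coefficient $(2v-1)d$. It equals $v$ at $\lambda=0$, and at $\lambda=1$ it equals
\begin{equation}\label{eq:beta1}
\sum_j\pi_j(j-v)t^{j-1}=v\,\frac{1-qu(1-d)}{1-pu}.
\end{equation}
Define $R$ by writing \eqref{eq:beta1} as $v(1-\gamma_0uR)$, and put $G=(2v-1)d/(v\gamma_0^2u)$. Then
\begin{equation}\label{eq:beta}
\beta=1-zuR-z(\gamma_0-z)uG.
\end{equation}
The left-hand side of \eqref{eq:beta1} shows that $R$ is a polynomial in $t$ with nonnegative coefficients, so $\beta\le1$. The right-hand side gives $R=(1-qd/\gamma_0)/(1-pu)$.

Next, $(1-zuR)L-A=z(\gamma_0-z)u^2R$. Indeed, both sides are quadratics in $z$ with the same leading coefficient, and both vanish at $0$ and $\gamma_0$. Therefore
\[ A+c\Gamma-\beta\Big(L-\frac{\Gamma H}4\Big)=\frac{u\Gamma}4\Delta,\qquad\text{where}\quad\Delta=\frac{4c}u+\frac{\beta H}u+GL-uR, \]
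and we must show that $\Delta\ge0.002$.

Let $D=(1-kw)/(1-w)$. From $kw\le(1+\frac w2)\ln2$ and $p<0.207$ we get $D\ge D_0:=0.306-0.07p$. Since $d\ge(1-\pi_1)u$, we have $qd\ge\gamma_0Du$, and so
\[ A\ge1-qu+zD_0u^2. \]
As a function of $u$, $R$ is convex, equals $1$ at $u=0$, and equals $(1-D)/q$ at $u=1$. Hence
\[ R\le R_0:=1-(0.306-p)u. \]
The series $\frac1v=\frac1{\ln2}\sum_{j\ge0}\frac{p^j}{j+1}$ takes the value $2$ at $p=\frac12$. So the power series of $(2-\frac1v)/(1-2p)$ has nonnegative coefficients, and its first two terms show that it is at least $0.557+0.39p$. Thus
\[ G\ge(0.557+0.39p)D_0/q\ge G_0:=0.17+0.25p. \]

We now use a bound of the form $(4c+\beta H)/u\ge E_0+zuE_1+K\beta$, where $0\le K\le0.8u$. If $c=c_1$, we truncate the series for $c_1$ and $H$, and take
\[ E_0=\sum_{j=2}^7\frac{(j-1)u^{j-1}}{j(j+1)},\qquad E_1=0,\qquad K=\frac u3+\frac{u^2}6+\frac{u^3}{10}. \]
If $c=c_2$, we note that $\sum_{j=4}^9\frac{2u^j}{j(j+1)}\ge0.3u^6$ by AM--GM, and take
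\[ E_0=1.2u^2(1-qu),\qquad E_1=1.2D_0u^3,\qquad K=\frac u3+\frac{u^2}6+0.3u^5-0.5pu^3. \]
After substituting \eqref{eq:beta}, the resulting lower bound on $\Delta$ is increasing in $G$ and decreasing in $R$. Moreover, $z(\gamma_0-z)uKG_0\le0.2(1-2p)^2G_0u^2\le(0.034-0.086p)u^2$. Hence $\Delta\ge\Delta_0+zu\Delta_1$, where
\[ \Delta_0=E_0+K+G_0(1-qu)-uR_0-(0.034-0.086p)u^2,\qquad\Delta_1=E_1+G_0-KR_0. \]

We shall need the following polynomials.
\begin{align*}
f_1&=0.17-0.334u-0.065u^2+0.281u^3+0.03u^4,\\
f_1^*&=0.25-0.334u^2+0.193u^3-0.1u^4,\\
P_1&=0.17-0.67u+0.605u^2+0.25u^3-0.197u^4+0.119u^5+0.107u^6,\\
P_1^*&=0.25-0.08u-0.914u^2+0.3u^4,\\[4pt]
f_2&=0.17-0.334u-0.065u^2+0.418u^3-0.27u^5+0.091u^6,\\
f_2^*&=0.25-0.334u^2+0.249u^3-0.153u^4+0.3u^5-0.3u^6,\\
P_2&=0.17-0.837u+1.638u^2-1.2u^3+0.3u^5-0.054u^6,\\
P_2^*&=0.25-0.08u-0.914u^2+0.7u^3.
\end{align*}
Evaluating at $u=0,\frac1{20},\frac2{20},\dots,1$ gives the following minimum values, rounded down.
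\[
\begin{array}{c|cccc}
 & f_i & f_i^* & P_i & P_i+0.207P_i^*\\\hline
i=1 & 0.007 & 0.009 & 0.008 & 0.008\\
i=2 & 0.010 & 0.012 & 0.016 & 0.006
\end{array}
\]
Each polynomial in the table has second derivative at most $8$ on $[0,1]$, so it lies at most $\frac1{400}$ below its piecewise linear interpolant. Thus $f_i,f_i^*\ge0$ and $P_i+pP_i^*\ge0.002$ on $[0,1]$.

Finally, we expand $\Delta_0$ and $\Delta_1$, discard the terms in $p^2$ (which are nonnegative), and use $z\le1-2p$.

If $c=c_1$, then $\Delta_1\ge f_1+pf_1^*-(0.33+0.36p)u^3$. Hence $zu\Delta_1\ge-(0.33-0.3p)u^4$, and $\Delta\ge P_1+pP_1^*$.

If $c=c_2$, then $\Delta_1\ge f_2+pf_2^*-(0.03+0.3p)u^5$. Hence $zu\Delta_1\ge-0.054u^6$, and $\Delta\ge P_2+pP_2^*$.

In both cases $\Delta\ge0.002$, which completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have determined the minimum number of disjoint pairs for all sizes when $n\ge Ck$. Our arguments by contradiction do not provide an explicit value of $C$, and the range $2k<n<Ck$ remains open.

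Other systems do appear in that range, as the construction of \cite{bdlst} shows. Take $n=3k-1$, remove one set $F$ from a star, and add all $\binom{2k-1}{k}$ sets disjoint from $F$. With $D=\binom{2k-2}{k-1}$, this system has $\binom{2k-1}{k}(D-1)$ disjoint pairs, whereas the lexicographic segment of the same size has $\big(\binom{2k-1}{k}-1\big)D$, which is more. The density tends to $\frac13$, so a condition linear in $k$ is necessary in Theorem \ref{thm:main}(ii). It would be very interesting to find the best constant in part (i).

The constant $\frac12$ in part (ii) is also best possible. Fix $k\ge2$, let $n\to\infty$, and put $\phi(x)=k(x^{2-1/k}-x^2)$. At density $\alpha$, the quantity $\|\one_\cF^{(1)}\|^2$ tends to $\phi(1-\alpha)$ for the lexicographic segment and to $\phi(\alpha)$ for the colexicographic one. Since $\phi'(\frac12)>0$, \eqref{eq:spec} shows that the lexicographic segment is not optimal just above density $\frac12$.

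Because we use shifting, we do not describe all the minimizers. Das, Gan and Sudakov \cite{dgs} did so in their range, and one may ask whether their description persists in the range of Theorem \ref{thm:main}(ii). They also proved that, for large $n$, small lexicographic segments minimize the number of matchings of any given size, and the number of pairs meeting in fewer than $t$ elements. We do not know whether those results hold with $n$ linear in $k$.

\end{document}
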